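\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\q}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\No}{\mathrm N}

\title{A short proof of the abelian principalization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bosca's theorem, which settled a conjecture of Gras and extended a result of Kurihara: if some infinite place of a number field $K$ splits totally in a finite extension $L$, then all the ideals of $L$ become principal in $LF$, for a suitable finite abelian extension $F/K$ split at infinity.

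The proof treats all extensions $L/K$, Galois or not, and all primes, including $2$, in the same way. It uses no representation theory, and it applies the \v{C}ebotarev theorem once for each ideal class considered.
\end{abstract}

\bigskip
\centerline{A -- INTRODUCTION}

Every ideal of a number field $L$ becomes principal in an abelian extension of $L$, namely its Hilbert class field. It is more delicate to obtain the same effect by composing $L$ with an abelian extension $F$ of a given subfield $K$. A prime of $K$ which ramifies in $F$ then brings with it up to $[L:K]$ ramified primes of $L$, and each of these may create new ideal classes.

Gras \cite{Gras} studied this question for abelian $L/K$. He showed by examples that a condition on the infinite places is needed, and he stated a general conjecture. Kurihara \cite{Kur} treated totally real fields over $\Q$, as well as imaginary quadratic base fields. The general theorem is due to Bosca \cite{Bos}, whose paper has an appendix by Gras and Jaulent. Jaulent \cite{Jau} later carried Bosca's method over to tame ray class groups.

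We keep Bosca's strategy. One represents a class $c$ by a prime $\q_1$ of $L$, and one makes $\q_1$ the $n$th power of an invariant ideal in a cyclic extension $LF/L$. If few units of $L$ are norms, there are so few ambiguous classes that this $n$th power is principal. As in \cite{Bos}, the norms are controlled by prescribing a Frobenius through an integer valued homomorphism on units, after an auxiliary cyclotomic extension. As in \cite{Jau}, the count is made with a formula of Chevalley's type.

Most of the work in \cite{Bos} and \cite{Jau} goes into showing that a suitable prime $\q_1$ exists, and this is the part that we replace.
\begin{itemize}
\item Both proofs need $c$ to be a high $p$-power. In \cite{Bos} this is arranged by a separate application of the \v{C}ebotarev theorem, a preliminary enlargement of $L$, and a transfer argument for $p=2$. We need no divisibility of $c$. We adjoin $\cos(2\pi/\ell)$ for almost any prime $\ell\equiv1$ modulo twice the class number, chosen without reference to $c$ (Section (1)).
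\item Both proofs reduce to the Galois case, and then use Herbrand's theorem on the character of the units and a relative Minkowski unit. We round the logarithm at the split infinite place to a rational homomorphism. This needs only Dirichlet's theorem and works for any $L/K$ (Section (2)).
\item Both proofs reconcile the conditions on $\q_1$ by bounding the intersection of the Hilbert class field with a tower of Kummer extensions. We need no such bound. We start from an automorphism which induces $c$, and we perturb it so that one determinant does not vanish (Sections (3) and (4)).
\end{itemize}
The Kummer descent in Section (4) is classical. It is the computation behind Sah's lemma \cite{Sah}; compare Schinzel's theorem on abelian binomials \cite{Sch}. No result of \cite{Gras,Kur,Bos,Jau} is used below.

\bigskip
\centerline{B -- MAIN THEOREM AND COROLLARIES}

\emph{Definition:} An extension $F/K$ is \emph{admissible} if it is finite and abelian, and every infinite place of $K$ splits totally in it. (A complex place always splits totally.)

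\textbf{Main Theorem} (Bosca). \emph{Let $K\subseteq L$ be number fields, and assume that some infinite place of $K$ splits totally in $L$. Then there is an admissible extension $F/K$ such that every ideal of $L$ becomes principal in $LF$.}

\textbf{Corollary 1} (Kurihara). \emph{For each totally real number field $L$, there is an integer $m$ such that every ideal of $L$ becomes principal in $L(\cos(2\pi/m))$.}

\emph{Notation:} We write $K^{ab}_+$ for the union of the admissible extensions of $K$. It is a subfield of the maximal abelian extension $K^{ab}$.

\textbf{Corollary 2} (Bosca). \emph{Let $\Omega$ be an algebraic extension of $K^{ab}_+$, and assume that some infinite place of $K$ splits totally in every finite subextension of $\Omega/K$. Then every finitely generated ideal of the ring of integers of $\Omega$ is principal.}

This applies to $K^{ab}$ when $K$ has a complex place. When $K$ is totally real, it applies to any field between $K^{ab}_+$ and the subfield of $K^{ab}$ fixed by a complex conjugation. These two cases give the conjecture of Gras \cite[(0.5)]{Gras}.

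\bigskip
\centerline{C -- PROOFS}

{\large\bf I. Preliminaries to the proof of the theorem}

For a number field $k$, we denote by $\cO_k$, $E_k$, $\Cl_k$, $h_k$ and $H_k$ its ring of integers, unit group, class group, class number and Hilbert class field. The extension $H_k/k$ is unramified at all places, finite or infinite. The set $E_k^{1/n}$ consists of all the $n$th roots of all the units of $k$, so it contains $\mu_n$.

Besides Dirichlet's unit theorem, Kummer theory, the Artin map and the \v{C}ebotarev theorem, we use two classical facts.

\textbf{(R)} \emph{The ray class field of $K$ modulo a prime ideal $\q$ is admissible and unramified outside $\q$. Its inertia group at $\q$ is isomorphic to the quotient of $(\cO_K/\q)^\times$ by the image of $E_K$.}

\textbf{(C)} (Chevalley \cite{Che}; see also \cite[Ch.~13, Lemma 4.1]{Lang}.) \emph{Let $M/L$ be a cyclic extension of number fields, with group $\mathcal G$ and ramification indices $e_{\mathfrak p}$, in which all the infinite places split totally. Then}
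\[
|\Cl_M^{\mathcal G}|=\frac{h_L\,\prod_{\mathfrak p}e_{\mathfrak p}}{[M:L]\,\bigl(E_L:E_L\cap\No_{M/L}M^\times\bigr)}.
\]

A compositum of two admissible extensions is admissible, and $\Cl_L$ is generated by finitely many classes of prime power order. It is therefore enough to principalize a single class $c\in\Cl_L$ whose order is a power of a prime $p$. We fix $c$ and $p$. We let $N$ be the Galois closure of $L/K$, and we embed $\Qb$ in $\mathbb C$ in such a way that the usual absolute value induces on $K$ a place which splits totally in $L$.

\medskip
\textbf{(1) We may assume that $c$ is induced by an automorphism fixing $N(E_K^{1/p^\infty})$:}

Precisely, we show that it suffices to treat the case where
\begin{equation}\label{tau}
\text{some }\tau\in\Gal\bigl(\Qb/N(E_K^{1/p^\infty})\bigr)\text{ restricts on $H_L$ to the Artin symbol }(c,H_L/L).
\end{equation}

Put $B=N(E_K^{1/p^\infty})$. Take a prime number $\ell\ne p$, unramified in $N/\Q$, with $\ell\equiv1\pmod{2h_L}$. The extension $F_0=K(\cos(2\pi/\ell))$ of $K$ is admissible. Let $L'=LF_0$, and let $c'\in\Cl_{L'}$ be the extension of $c$. Then $L'/L$ is Galois of degree $(\ell-1)/2$, totally ramified above $\ell$, and unramified at all the other places.

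Consider the Galois extension $X=B\cap H_{L'}$ of $L$. It is unramified above $\ell$, because $B/L$ is. It is unramified at all the other places, because $H_{L'}/L$ is. Hence $X\cap L'=L$, so that $\Gal(X/L)\simeq\Gal(XL'/L')$ is abelian, and $X\subseteq H_L$. On $X$, the symbol $(c',H_{L'}/L')$ therefore agrees with the Artin symbol of
\[
\No_{L'/L}\,c'=c^{(\ell-1)/2}=1 .
\]
Being trivial on $B\cap H_{L'}$, it extends to an automorphism $\tau$ of $\Qb$ which fixes $B$. This $\tau$ fixes $BL'=N'(E_K^{1/p^\infty})$, where $N'=NF_0$ is the Galois closure of $L'/K$. So \eqref{tau} holds for $(L',c')$.

Our infinite place still splits totally in $L'$. If $c'$ becomes principal in $L'F$ with $F/K$ admissible, then $c$ becomes principal in $L(F_0F)$, and $F_0F/K$ is admissible. We may thus replace $(L,c)$ by $(L',c')$, and from now on we fix $\tau$ as in \eqref{tau}.

\medskip
\textbf{(2) A rational substitute for the logarithm:}

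Let $d=[L:K]$, and let $s_1=\mathrm{id},s_2,\dots,s_d$ be the $K$-embeddings of $L$ in $N$. Given units $u_1,\dots,u_{d-1}$ of $L$ and a homomorphism $f$ from $E_N$ to the additive group of a commutative ring, we put
\[
D(f)=\det\bigl(f(s_iu_j)\bigr)_{1\le i,j\le d-1},
\]
with $D(f)=1$ if $d=1$.

\emph{The $u_j$ can be chosen so that $D(\varphi)\ne0$ for some $\varphi:E_N\to\Z$ which vanishes on $E_K$.}

Indeed, the homomorphism $\lambda:E_N\to\R$ given by
\[
\lambda(u)=\log|u|-\frac1{[N:K]}\log|\No_{N/K}u|
\]
vanishes on $E_K$. For $u\in E_L$ we have $\lambda(s_iu)=\log|s_iu|-\frac1d\sum_k\log|s_ku|$. So the vector $(\lambda(s_iu))_i$ is the orthogonal projection of $(\log|s_iu|)_i$ on the hyperplane $V\subset\R^d$ of vectors with sum zero.

By the splitting hypothesis, the absolute values $|s_i(\cdot)|$ define $d$ distinct places of $L$, all real or all complex. Dirichlet's theorem then shows that the real span of the vectors $(\log|s_iu|)_i$, for $u\in E_L$, contains $V$. Their projections consequently span $V$. Dropping the last coordinate identifies $V$ with $\R^{d-1}$, so we can choose the $u_j$ with $D(\lambda)\neq0$.

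Since $E_N/E_K$ is finitely generated, $\mathrm{Hom}(E_N/E_K,\Q)$ is dense in $\mathrm{Hom}(E_N/E_K,\R)$. As $D$ is continuous and homogeneous, we obtain $\varphi$ by taking a rational homomorphism close to $\lambda$ and clearing denominators.

\bigskip
{\large\bf II. Construction of the extension $F$}

\textbf{(3) Choice of the ramification index $n$:}

For the powers $m$ of $p$, fix primitive $m$th roots of unity $\zeta_m$ with $\zeta_{pm}^p=\zeta_m$. Since $\tau$ fixes $N(\mu_{p^\infty})$, it defines a homomorphism $\kappa:E_N\to\Z_p$ by
\[
\tau(x)=\zeta_m^{\kappa(u)}x\qquad\text{whenever }x^m=u\in E_N .
\]
By \eqref{tau}, $\kappa$ vanishes on $E_K$. Now let $t$ be a power of $p$, so large that:
\begin{itemize}
\item[(a)] $D(\kappa+t\varphi)\ne0$;
\item[(b)] some $\gamma\in\Gal(\Qb/N)$ acts on $\mu_{p^\infty}$ by $\zeta\mapsto\zeta^{1+t}$.
\end{itemize}
Condition (a) excludes only finitely many $t$, because $D(\kappa+t\varphi)$ is a polynomial in $t$ with leading coefficient $D(\varphi)\neq0$. Condition (b) holds for large $t$, because $\Gal(\Qb/N)$ has open image in $\mathrm{Aut}(\mu_{p^\infty})=\Z_p^\times$.

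We put $\psi=\kappa+t\varphi$, which vanishes on $E_K$, and we define
\[
n=p^{\,v_p(h_L)+v_p(D(\psi))}.
\]

\medskip
\textbf{(4) Choice of the Frobenius:}

\emph{There is $\rho\in\Gal(\Qb/N(\mu_n))$ such that}
\begin{equation}\label{rho}
\rho|_{H_L}=(c,H_L/L),\qquad\text{and}\qquad\rho(x)=\zeta_n^{\psi(u)}x\quad\text{whenever }x^n=u\in E_N .
\end{equation}

Let $A=NH_L(\mu_n)$, which is abelian over $N$. Suppose that $u\in E_N$ is equal to $x^n$ with $x\in A$, and put $y=x^{1+t}/\gamma(x)$. Any element of $\Gal(A/N)$ commutes with $\gamma|_A$ and multiplies $x$ by some $\xi\in\mu_n$. It therefore multiplies $y$ by $\xi^{1+t}/\gamma(\xi)=1$. So $y\in E_N$, and $y^n=u^t$ gives $t\varphi(u)=n\varphi(y)$.

The character $u\mapsto\zeta_n^{t\varphi(u)}$ of $E_N$ is thus trivial on $E_N\cap A^{\times n}$. By Kummer theory over $A$, there is $\sigma\in\Gal(\Qb/A)$ with $\sigma(x)=\zeta_n^{t\varphi(u)}x$ whenever $x^n=u\in E_N$. We take $\rho=\sigma\tau$.

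\medskip
\textbf{(5) The prime $\q$ and the field $F$:}

Take a finite Galois extension of $K$ containing $H_L$ and $N(E_N^{1/n})$. By the \v{C}ebotarev theorem, it has a prime $\fQ\nmid p$, unramified over $K$, whose Frobenius over $K$ is the restriction of $\rho$. Let $\q=\fQ\cap K$ and $q=|\cO_K/\q|$.

Since $\rho$ fixes $N(\mu_n)$, the prime $\q$ splits totally in $N$, and $n$ divides $q-1$. The $d$ primes of $L$ above $\q$ are the ideals $\q_i=\{a\in\cO_L:\ s_ia\in\fQ\}$. By the first part of \eqref{rho}, the class of $\q_1$ is $c$. By the second part, together with $\rho(x)\equiv x^q\pmod\fQ$, we have $u^{(q-1)/n}\equiv\zeta_n^{\psi(u)}\pmod\fQ$ for all $u\in E_N$. The residue field of $\fQ\cap N$ is $\cO_K/\q$, so for $u\in E_N$:
\begin{equation}\label{res}
u\text{ is an $n$th power modulo }\fQ\cap N\iff\psi(u)\equiv0\pmod n .
\end{equation}

In particular, all the units of $K$ are $n$th powers modulo $\q$. The inertia group in (R) therefore has a character of order $n$. Extend this character to the Galois group of the ray class field over $K$, and let $F$ be the fixed field of its kernel. Then $F/K$ is cyclic and admissible, it is unramified outside $\q$, and its ramification index at $\q$ is $n$.

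\medskip
\textbf{(6) The class $c$ becomes principal in $M=LF$:}

The extension $M/L$ is cyclic, with group $\mathcal G$ say. It is split at infinity and unramified outside the $\q_i$. Each $\q_i$ has ramification index $n$, because $L_{\q_i}=K_\q$. In particular $n$ divides $[M:L]$. Consider the homomorphism
\[
\theta:E_L\longrightarrow(\Z/n\Z)^{d-1},\qquad u\longmapsto\bigl(\psi(s_iu)\bigr)_{1\le i\le d-1},
\]
and let $\delta$ be the order of its cokernel. This cokernel is a quotient of $\Z_p^{d-1}$ in which the columns of the matrix $(\psi(s_iu_j))$ vanish. Hence $\delta$ divides $p^{v_p(D(\psi))}$.

If $u\in E_L$ is a norm from $M$, then at each $\q_i$ it is the norm of a unit in a local extension of ramification index $n$. So $u$ is an $n$th power modulo each $\q_i$, and $\theta(u)=0$ by \eqref{res}. It follows that $(E_L:E_L\cap\No_{M/L}M^\times)$ is a multiple of $|\theta(E_L)|=n^{d-1}/\delta$.

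In formula (C), the numerator is $h_Ln^d$ and the denominator is a multiple of $n^d/\delta$. Therefore $|\Cl_M^{\mathcal G}|$ divides $h_L\delta$. By the definition of $n$, the $p$-part of $\Cl_M^{\mathcal G}$ is killed by $n$.

Finally, $\q_1\cO_M=\mathfrak A^n$, where $\mathfrak A$ is the product of the primes of $M$ above $\q_1$. The class of $\mathfrak A$ lies in $\Cl_M^{\mathcal G}$, so the class of $\mathfrak A^n$ has order prime to $p$. But this class is the extension of $c$, so its order is also a power of $p$. It is therefore trivial, and the theorem is proved.\hfill$\square$

\bigskip
{\large\bf III. Derivation of the corollaries}

For Corollary 1, apply the theorem with $K=\Q$. The field $F$ is real and abelian, so it lies in some $\Q(\cos(2\pi/m))$ by the Kronecker--Weber theorem.

For Corollary 2, a nonzero finitely generated ideal is extended from a number field $L$ with $K\subseteq L\subseteq\Omega$. The theorem applies to $L/K$, and the ideal becomes principal in a field $LF\subseteq LK^{ab}_+\subseteq\Omega$.\hfill$\square$

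\end{document}
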